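\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[letterpaper,margin=1.25in]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\tors}{\mathrm{tors}}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Simple Genus Two Jacobians with Rational Torsion $\Z/5\Z\times\Z/5\Z$}
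\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct infinitely many genus-two curves over $\Q$ whose Jacobians are geometrically simple and have rational torsion subgroup $\Z/5\Z\times\Z/5\Z$. They belong to an explicit family over $\Q(t)$, and one of them is
\[y^2=(45x+1)(45x^5+109x^4+162x^3-134x^2+33x+9).\]
This was the smallest group whose occurrence was undecided. Together with the known examples, the result determines exactly which groups of order at most $34$ are torsion subgroups of geometrically simple genus-two Jacobians over $\Q$.
\end{abstract}

\maketitle

Let $J$ be the Jacobian of a genus-two curve $X$ over $\Q$. Which finite groups can $J(\Q)_{\tors}$ be? Mazur answered the corresponding question for elliptic curves \cite{Mazur}, but in genus two we have only a growing list of examples. We abbreviate $\Z/n_1\Z\times\cdots\times\Z/n_r\Z$ to $[n_1,\ldots,n_r]$.

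When $J$ is isogenous to a product, it can inherit torsion from its elliptic factors. Howe, Lepr\'evost, and Poonen obtained many groups in this way, among them $[5,5]$, $[5,10]$, and $[7,7]$ \cite{HLP}. Geometrically simple Jacobians have no such source of torsion. Balakrishnan, Najman, Shnidman, and Sutherland recently found six new groups in the simple case and tabulated the $73$ that are known \cite{BNSS}. In each of these groups, the $p$-primary part is cyclic for every $p\geq5$. The first of their open questions singles out $[5,5]$ as the smallest group that is missing.

Several earlier constructions come close to this case. Bruin, Flynn, and Testa parameterized Jacobians with $[3,3]$-torsion \cite{BFT}, and Elkies parameterized those with one point of order $5$ \cite{Elkies}. Boxall, Grant, and Lepr\'evost studied classes $P-W$ of order $5$, with $W$ a Weierstrass point \cite{BGL}. Flynn carried out descent on a family with a Galois-stable subgroup $[5,5]$ \cite{Flynn}. None of these gives a simple Jacobian with two independent rational points of order $5$. We show that there are infinitely many.

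\begin{maintheorem}
There is an explicit genus-two curve $X_t$ over $\Q(t)$ whose Jacobian $J_t$ has torsion subgroup $[5,5]$ over $\Q(t)$ and geometric endomorphism ring $\Z$. For every integer $n\equiv6\pmod{391}$, the fiber $X_n$ is smooth, and
\[
J_n(\Q)_{\tors}\simeq[5,5],\qquad \End\bigl((J_n)_{\Qbar}\bigr)=\Z.
\]
These Jacobians fall into infinitely many $\Qbar$-isomorphism classes.
\end{maintheorem}

The curve $X_6$ is $y^2=(45x+1)g(x)$, where
\begin{equation}\label{eq:g}
g(x)=45x^5+109x^4+162x^3-134x^2+33x+9.
\end{equation}
Two independent points of order $5$ on its Jacobian can be read off from the identities
\begin{align}
&(1125x^5+2725x^4+2910x^3-1602x^2-163x-3)^2\label{eq:cert1}\\
&\hspace{8em}-(25x^2+30x+1)^2(45x+1)g(x)=-7393280\,x^5,\notag\\
&(1125x^5+2275x^4+4610x^3+662x^2+3513x+423)^2\label{eq:cert2}\\
&\hspace{8em}-(25x^2+20x+51)^2(45x+1)g(x)=640\,(7x+3)^5.\notag
\end{align}

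The idea is to look for curves with three points $P_1,P_2,P_3$ such that the divisors $5P_i$ are linearly equivalent. This is a different condition from the two that define the special loci of \cite{BNSS}, namely extra endomorphisms and torsion points lying on the curve. It is symmetric in the three points, and it leads to equations simple enough to solve by hand.

As a consequence, an abelian group of order at most $34$ is the torsion subgroup of a geometrically simple genus-two Jacobian over $\Q$ if and only if it is neither $[3,3,3]$ nor $[2,2,2,2,2]$. Our results concern existence only. We give no bound on $\#J(\Q)_{\tors}$, and we do not settle the next case, which is order $35$.

Section~\ref{sec:prelim} gives a criterion for $[5,5]$-torsion in terms of three congruences between binary forms. In Section~\ref{sec:family} we reduce these congruences to three scalar equations and solve them over $\Q(t)$. Section~\ref{sec:simple} determines the torsion and the endomorphisms of the resulting Jacobians and proves the Main Theorem. Sections~\ref{sec:census} and~\ref{sec:questions} contain the classification in small order and some questions.

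\section{Preliminaries on points of order 5}\label{sec:prelim}

Let $F$ be a field of characteristic $0$. A squarefree sextic form $f\in F[x,z]$ defines a genus-two curve $X\colon y^2=f(x,z)$ in $\P(1,3,1)$. We write $\iota$ for its hyperelliptic involution, $K$ for a canonical divisor, and $\sim$ for linear equivalence. The effective canonical divisors are the divisors $P+\iota(P)$. By Riemann--Roch, two distinct effective divisors of degree $2$ are linearly equivalent only if both are canonical.

Throughout, $\{i,j,k\}=\{1,2,3\}$. We use the symmetric form
\begin{equation}\label{eq:H}
H(A_1,A_2,A_3)=A_1^2+A_2^2+A_3^2-2A_1A_2-2A_1A_3-2A_2A_3=(A_i+A_j-A_k)^2-4A_iA_j.
\end{equation}
Evaluating $H$ at three $m$th powers goes back to Yamamoto's construction of quadratic fields whose class groups contain $[m,m]$ \cite{Yamamoto}; see \cite{Levin} for a geometric account. The fifth powers of three general linear forms give a curve of genus $4$. We reach genus $2$ by inserting square factors that can afterwards be divided out.

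\begin{proposition}\label{prop:criterion}
Let $\ell_1,\ell_2,\ell_3\in F[x,z]$ be pairwise independent linear forms. Let $Q_1,Q_2,Q_3\in F[x,z]$ be pairwise coprime quadratic forms with $\ell_i\nmid Q_j$ for $i\neq j$. Put $A_i=c_i\ell_i^5Q_i^2$ with $c_i\in F^\times$, and suppose that
\begin{equation}\label{eq:congruence}
A_j\equiv A_k\pmod{Q_i}\qquad(i=1,2,3).
\end{equation}
Then
\begin{equation}\label{eq:f}
f=\frac{H(A_1,A_2,A_3)}{(Q_1Q_2Q_3)^2}
\end{equation}
is a sextic form. If $f$ is squarefree, then $X\colon y^2=f$ has $F$-rational points $P_i$ above the zeros of the $\ell_i$ such that $[P_2-P_1]$ and $[P_3-P_1]$ generate a subgroup $[5,5]$ of $\Jac(X)(F)$.
\end{proposition}

\begin{proof}
By \eqref{eq:congruence}, the form $A_i+A_j-A_k$ is divisible by $Q_i$ and by $Q_j$. Hence
\[B_k=\frac{A_i+A_j-A_k}{Q_iQ_j}\]
is a quintic form. By \eqref{eq:H}, we have $H(A_1,A_2,A_3)=(Q_iQ_j)^2(B_k^2-4c_ic_j\ell_i^5\ell_j^5)$. So this form of degree $18$ is divisible by each $Q_i^2$. It follows that $f$ is a sextic form and that
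\begin{equation}\label{eq:norm}
(B_k+Q_ky)(B_k-Q_ky)=B_k^2-Q_k^2f=4c_ic_j\ell_i^5\ell_j^5.
\end{equation}

Assume that $f$ is squarefree. If $\ell_i$ divided $f$, it would divide $B_k$, and it would then divide $B_k^2-Q_k^2f$ exactly once. This contradicts \eqref{eq:norm}. So there are two distinct points of $X$ above the zero of $\ell_i$. They are given by $y=\pm B_k/Q_k$ and are therefore $F$-rational. Each of the sections $B_k\pm Q_ky$ of $\mathcal{O}(5K)$ vanishes at exactly one of them, to order $5$.

Choose $P_1$ above the zero of $\ell_1$. For a suitable sign, and a suitable point $P_2$ above the zero of $\ell_2$, we have
\begin{equation}\label{eq:divisor}
\operatorname{div}(B_3\pm Q_3y)=5P_1+5\iota(P_2).
\end{equation}
Thus $5P_1\sim5P_2$. In the same way, $B_2\pm Q_2y$ gives a point $P_3$ above the zero of $\ell_3$ with $5P_1\sim5P_3$.

The class $[P_2-P_1]$ is nonzero, so it has order $5$. Suppose that $P_3-P_1\sim m(P_2-P_1)$ with $0\leq m\leq4$. The values $m=0,1$ are impossible because the three points are distinct. The values $m=2,3,4$ give, respectively,
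\[
P_1+P_3\sim2P_2,\qquad P_1+P_2\sim2P_3,\qquad P_2+P_3\sim2P_1,
\]
where for $m=3$ we have doubled the relation. In each case the left side must be canonical. This is impossible, since the $P_i$ have distinct images in $\P^1$.
\end{proof}

The following lemma will let us check each congruence in \eqref{eq:congruence} with a single equation.

\begin{lemma}\label{lem:quadratic}
Let $u\in F$, and let $\Nm$ be the norm from $F[\xi]/(\xi^2-u\xi+1)$ to $F$. If $\alpha,\beta,\gamma,\delta\in F$ satisfy
\begin{equation}\label{eq:chebyshev}
\alpha\delta(u^2+u-1)+(\alpha\gamma+\beta\delta)(u+1)+\beta\gamma=0,
\end{equation}
then in this algebra
\[\Nm(\gamma\xi+\delta)\,\xi^3(\alpha\xi+\beta)^2=\Nm(\alpha\xi+\beta)\,(\gamma\xi+\delta)^2.\]
\end{lemma}

\begin{proof}
The conjugate of $\xi$ is $\xi^{-1}$, and $\xi+\xi^{-1}=u$. We have
\begin{multline*}
\xi^3(\alpha\xi+\beta)(\gamma\xi^{-1}+\delta)-(\alpha\xi^{-1}+\beta)(\gamma\xi+\delta)\\
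=\alpha\delta(\xi^4-\xi^{-1})+(\alpha\gamma+\beta\delta)(\xi^3-1)+\beta\gamma(\xi^2-\xi).
\end{multline*}
The right side is $\xi^2-\xi$ times the left side of \eqref{eq:chebyshev}, so it vanishes. Now multiply by $(\alpha\xi+\beta)(\gamma\xi+\delta)$.
\end{proof}

\section{Genus-two Jacobians with \texorpdfstring{$[5,5]$}{[5,5]}-torsion}\label{sec:family}

Take coordinates $[\kappa_1:\kappa_2:\kappa_3]$ on $\P^2$ and $(u_1,u_2,u_3)$ on $\mathbb{A}^3$, and set
\begin{gather*}
e_i=\kappa_j^2+\kappa_k^2-\kappa_i^2+u_i\kappa_j\kappa_k,\\
E=e_1+e_2+e_3,\qquad N=e_1e_2e_3+\kappa_1^2e_2e_3+\kappa_2^2e_1e_3+\kappa_3^2e_1e_2.
\end{gather*}
Define $\T\subset\P^2\times\mathbb{A}^3$ by $\kappa_1\kappa_2\kappa_3\neq0$ and the three equations
\begin{equation}\label{eq:T}
\kappa_j\kappa_ke_i(u_i^2+u_i-1)\,E+(u_i+1)\,N=0\qquad(i=1,2,3).
\end{equation}
To a point of $\T(F)$ we attach the forms and constants
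\begin{equation}\label{eq:data}
\begin{gathered}
\ell_1=5x,\qquad \ell_2=z,\qquad \ell_3=-(\kappa_1\ell_1+\kappa_2\ell_2)/\kappa_3,\\
Q_i=\ell_j^2-u_i\ell_j\ell_k+\ell_k^2,\qquad c_i=\Res(Q_j,Q_k),\qquad A_i=c_i\ell_i^5Q_i^2.
\end{gathered}
\end{equation}
The factor $5$ in $\ell_1$ serves only to keep the coefficients of our example small. The resultant of two quadratic forms is symmetric, so $c_i$ is well defined.

\begin{theorem}\label{thm:T}
At every point of $\T(F)$ with $c_1c_2c_3\neq0$, formula \eqref{eq:f} defines a sextic form $f$. If $f$ is squarefree, then the Jacobian of $y^2=f$ has a subgroup $[5,5]$ consisting of $F$-rational points.
\end{theorem}

\begin{proof}
The $\ell_i$ are pairwise independent, the $Q_i$ are pairwise coprime, and $Q_j\equiv\ell_k^2\pmod{\ell_i}$. By Proposition~\ref{prop:criterion}, it remains to prove \eqref{eq:congruence}. We use only the relation $\sum\kappa_i\ell_i=0$, so by symmetry we may work modulo $Q_1$.

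Let $M=\kappa_1\ell_2\ell_3+\kappa_2\ell_1\ell_3+\kappa_3\ell_1\ell_2$. For each $i$,
\[
\kappa_j\kappa_kQ_i+e_i\ell_j\ell_k=(\kappa_j\ell_j+\kappa_k\ell_k)(\kappa_k\ell_j+\kappa_j\ell_k)-\kappa_i^2\ell_j\ell_k=-\kappa_iM.
\]
The case $i=1$ gives $\kappa_1M\equiv-e_1\ell_2\ell_3\pmod{Q_1}$. The other two cases then give
\begin{equation}\label{eq:reduce}
\kappa_1^2\kappa_3Q_2\equiv\ell_3(\alpha\ell_2+\beta\ell_3),\qquad
\kappa_1^2\kappa_2Q_3\equiv\ell_2(\gamma\ell_2+\delta\ell_3)\pmod{Q_1},
\end{equation}
where
\[
\alpha=(e_1+e_2)\kappa_2,\qquad\beta=e_2\kappa_3,\qquad\gamma=e_3\kappa_2,\qquad\delta=(e_1+e_3)\kappa_3.
\]
We have $\alpha\delta=\kappa_2\kappa_3(e_1E+e_2e_3)$ and $\beta\gamma=\kappa_2\kappa_3e_2e_3$. So for $u=u_1$ the left side of \eqref{eq:chebyshev} is
\[
\kappa_2\kappa_3e_1(u_1^2+u_1-1)E+(u_1+1)\bigl\{(u_1\kappa_2\kappa_3+\kappa_2^2+\kappa_3^2)e_2e_3+\kappa_2^2e_1e_3+\kappa_3^2e_1e_2\bigr\}.
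\]
The expression in braces is $N$, so this vanishes by \eqref{eq:T}.

Put $\xi=\ell_2/\ell_3$, and let $\overline Q_j$ be the image of $Q_j/\ell_3^2$ in $F[\xi]/(\xi^2-u_1\xi+1)$. By \eqref{eq:reduce}, $\overline Q_2$ and $\overline Q_3$ are scalar multiples of $\alpha\xi+\beta$ and $\xi(\gamma\xi+\delta)$. Since $\Nm(\xi)=1$, Lemma~\ref{lem:quadratic} gives
\[\Nm(\overline Q_3)\,\xi^5\,\overline Q_2^{\,2}=\Nm(\overline Q_2)\,\overline Q_3^{\,2}.\]
Finally, $\Nm(\overline Q_j)$ is the resultant of $Q_1$ and $Q_j$ computed in the basis $\ell_2,\ell_3$. A change of basis multiplies both resultants by the same nonzero constant. Hence $c_2\ell_2^5Q_2^2\equiv c_3\ell_3^5Q_3^2\pmod{Q_1}$.
\end{proof}

\subsection{A rational curve on \texorpdfstring{$\T$}{T}}
Define $\kappa_i\in\Q[t]$ and $u_i=w_i/d_i-1\in\Q(t)$ by Table~\ref{tab:curve}.

\begin{table}[ht]
\centering
\begin{tabular}{@{}clll@{}}
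\toprule
$i$ & $\kappa_i$ & $w_i$ & $d_i$\\
\midrule
$1$ & $(t+1)(t-3)(2t+3)$ & $t^3+3t^2+7t+9$ & $(t-1)(t+2)(t+3)$\\
$2$ & $(t-1)(t+3)(2t+3)$ & $t^2-3$ & $(3-t)(t+2)$\\
$3$ & $-t(t-1)(t+2)(t+3)$ & $t^3+t^2-3t-9$ & $(3-t)(2t+3)$\\
\bottomrule
\end{tabular}
\medskip
\caption{The parameters of the family $X_t$.}\label{tab:curve}
\end{table}

\begin{theorem}\label{thm:curve}
These functions define a point of $\T(\Q(t))$.
\end{theorem}

\begin{proof}
Note that
\begin{equation}\label{eq:kd}
\kappa_1=-(t+1)d_3,\qquad\kappa_3=-td_1,\qquad d_1d_3=\kappa_2d_2.
\end{equation}
Put
\begin{gather*}
a=t^2+8t+11,\qquad b=t^2+3t-9,\qquad\Phi=t^4+t^3-4t^2-9t-9,\\
\Psi=t^6+9t^5+20t^4-40t^3-105t^2+99t+216.
\end{gather*}
Expanding the definitions, we find
\[
e_1=t(t+1)^2bw_1,\qquad e_2=t(t+1)abw_2,\qquad e_3=-t^2(t+1)aw_3,\qquad E=t(t+1)\Psi.
\]
We also find that $d_i^2(u_i^2+u_i-1)=w_i^2-w_id_i-d_i^2$ equals $-a\Phi$, $\Phi$, and $b\Phi$ for $i=1,2,3$. Together with \eqref{eq:kd}, this gives
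\[
\kappa_j\kappa_ke_i(u_i^2+u_i-1)=t^2(t+1)^2ab\,\kappa_2\Phi\cdot(u_i+1)\qquad(i=1,2,3).
\]
All three equations \eqref{eq:T} therefore follow from the single identity
\begin{equation}\label{eq:N}
N=-t^3(t+1)^3ab\,\kappa_2\Phi\Psi.
\end{equation}

To prove it, let $U=(t+1)aw_3$ and $V=tbw_1$. The formulas for the $e_i$ and \eqref{eq:kd} give
\begin{align*}
\frac{-N}{t^3(t+1)^3ab}&=\kappa_2^2w_1w_3+w_2(UV+Ud_3^2-Vd_1^2)\\
&=\kappa_2^2(w_1w_3+w_2d_2^2)+w_2(U-d_1^2)(V+d_3^2).
\end{align*}
Here
\begin{align*}
w_1w_3+w_2d_2^2&=2t^6+2t^5-7t^4+16t^3+30t^2-126t-189,\\
U-d_1^2&=(2t+3)(t^4+2t^3-4t^2-34t-45),\\
V+d_3^2&=(t-1)(t+3)(t^4+4t^3+6t^2-9t-27).
\end{align*}
So $-N/(t^3(t+1)^3ab\,\kappa_2)$ equals
\[
t^{10}+10t^9+25t^8-65t^7-315t^6-107t^5+915t^4+1125t^3-810t^2-2835t-1944,
\]
which is $\Phi\Psi$. This proves \eqref{eq:N}.
\end{proof}

Let $f_t$ be obtained from Table~\ref{tab:curve} through \eqref{eq:data} and \eqref{eq:f}. Our family is
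\[X_t\colon\quad y^2=f_t(x,z).\]
The nonvanishing of the $c_i$ and of the discriminant of $f_t$ will follow from the specialization $t=6$.

\subsection{The fiber at \texorpdfstring{$t=6$}{t=6}}\label{subsec:six}
Here $[\kappa_1:\kappa_2:\kappa_3]=[7:15:-48]$ and $(u_1,u_2,u_3)=(\frac1{24},-\frac{19}8,-6)$. Setting $z=1$, we get $\ell_3=\frac5{48}(7x+3)$ and
\[Q_1=\bigl(\tfrac7{48}\bigr)^2q_1,\qquad Q_2=\bigl(\tfrac5{48}\bigr)^2q_2,\qquad Q_3=q_3,\]
where
\[q_1=25x^2+20x+51,\qquad q_2=3151x^2+384x+9,\qquad q_3=25x^2+30x+1.\]
The resultants are
\[
\Res(q_2,q_3)=-2^5\cdot19^2\cdot97,\qquad\Res(q_1,q_3)=2^5\cdot5^4\cdot97,\qquad\Res(q_1,q_2)=2^{20}\cdot3^5\cdot97.
\]
Thus, up to a common factor,
\[(A_1,A_2,A_3)=\bigl(57760\,x^5q_1^2,\ -32\,q_2^2,\ -5(7x+3)^5q_3^2\bigr).\]
With this scaling, and with $q_i$ in place of $Q_i$, equation \eqref{eq:norm} becomes \eqref{eq:cert1} for $k=3$ and \eqref{eq:cert2} for $k=1$. In particular,
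\begin{equation}\label{eq:f6}
f_6(x,1)=\lambda^2(45x+1)g(x),
\end{equation}
where $\lambda\in\Q^\times$ involves only the primes $2,3,5,7$, and $97$.

\subsection{How the rational curve was found}
This subsection is motivation only, and no proof depends on it. Put $v_i=u_i+2$, $s=v_1+v_2+v_3$, and $q=v_1v_2+v_1v_3+v_2v_3$. Eliminating the $\kappa_i$ from \eqref{eq:T} and discarding degenerate factors leads to the surface
\begin{equation}\label{eq:surface}
\begin{gathered}
\rho^2=v_1v_2v_3,\\
q(s-4\rho-4)+s(\rho-1)(s-2\rho-3)+(2\rho+1)(\rho^2+5\rho-1)=0.
\end{gathered}
\end{equation}
This intersection of two cubics is singular at the two points $v_1=v_2=v_3=\phi^2$, $\rho=\phi^3$, where $\phi^2=\phi+1$. We therefore examined hyperplanes through both points. The section by $\rho=2v_2-1$ is reducible. Writing $v=v_2$, one component is given by
\[
v_1v_3=\frac{(2v-1)^2}{v},\qquad v_1+v_3=\frac{5v^3-2v^2+2v-1}{v(3v-2)}.
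\]
On this component,
\[
(v_1-v_3)^2=\left(\frac{v^2-3v+1}{v(3v-2)}\right)^2(25v^2-14v+1).
\]
So it is birational to a conic with a rational point. The parameterization $v=(t+3)/((3-t)(t+2))$ produces Table~\ref{tab:curve}.

\section{Simplicity and infinitude}\label{sec:simple}

We use the following theorem of Zarhin to control endomorphisms.

\begin{theorem}[\cite{Zarhin}]\label{thm:zarhin}
Let $L$ be a field of characteristic $0$, and let $h\in L[x]$ be irreducible of degree $m\geq5$, with Galois group the symmetric or the alternating group on its $m$ roots. Then the Jacobian of $y^2=h(x)$ has endomorphism ring $\Z$ over $\overline L$.
\end{theorem}

\subsection{Reduction modulo 17 and 23}

\begin{lemma}\label{lem:reduction}
The sextic $(45x+1)g(x)$ is squarefree modulo $17$ and modulo $23$. Its irreducible factors have degrees $1,2,3$ modulo $17$ and degrees $1,5$ modulo $23$. The genus-two curve $y^2=(45x+1)g(x)$ has $17$ points over $\F_{17}$ and $21$ points over $\F_{23}$.
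\end{lemma}

\begin{proof}
The values $g(0),g(1),\ldots,g(p-1)$ modulo $p$ are
\begin{align*}
p=17\colon&\quad 9,3,7,5,1,13,16,4,1,4,11,15,15,10,10,13,16;\\
p=23\colon&\quad 9,17,17,17,9,10,11,18,1,4,2,11,14,2,15,22,8,15,22,9,21,2,20.
\end{align*}
So $g$ has no root in either field. A quintic without roots is either irreducible or the product of an irreducible quadratic and an irreducible cubic. In particular, the sextic is squarefree.

Modulo $17$, we have $g=11(x^2+4x+9)(x^3+9x^2+13x+14)$. Modulo $23$, we run the Euclidean algorithm on the monic polynomial $r_0=-g$ and its derivative $5r_1$. With
\[
r_1=x^4+14x^3+4x^2+3x+21,\qquad r_2=x^3+17x^2+21x+6,\qquad r_3=x^2+18x+14,
\]
we find
\[
r_0\equiv15r_2\pmod{r_1},\qquad r_1\equiv11r_3\pmod{r_2},\qquad r_2\equiv2(x+10)\pmod{r_3},
\]
and $r_3(-10)=3$. The discriminant of $r_0$ is therefore $5^5\cdot15^4\cdot11^3\cdot2^2\cdot3$. This is a square in $\F_{23}$, because $5\cdot11\cdot3\equiv4$. So Frobenius acts on the roots as an even permutation. This excludes factors of degrees $2$ and $3$, and $g$ is irreducible modulo $23$.

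The sextic has one root in each field. Its value is a nonzero square exactly at $x=0,1,2,6,8,9,15$ in $\F_{17}$, and exactly at $x=0,2,3,5,8,14,16,17,21$ in $\F_{23}$. Its leading coefficient is $45^2$, so there are two rational points at infinity. The totals are $1+14+2=17$ and $1+18+2=21$.
\end{proof}

\begin{theorem}\label{thm:fibers}
Let $n\equiv6\pmod{17\cdot23}$. Then $X_n$ is a smooth curve of genus two, $J_n(\Q)_{\tors}\simeq[5,5]$, and $\End((J_n)_{\Qbar})=\Z$.
\end{theorem}

\begin{proof}
Let $p\in\{17,23\}$. At $t=6$, the $\kappa_i$ and $d_i$ are prime to $p$. So at $t=n$ the data \eqref{eq:data} are $p$-integral and congruent to their values at $t=6$. By Section~\ref{subsec:six}, the $c_i$ are $p$-adic units and $Q_1Q_2Q_3$ is nonzero modulo $p$. By Theorems~\ref{thm:T} and~\ref{thm:curve} and Gauss's lemma, $f_n$ is a $p$-integral sextic form, and $f_n\equiv f_6\pmod p$.

In view of \eqref{eq:f6}, Lemma~\ref{lem:reduction} now describes the reduction of $X_n$. In particular $f_n$ is squarefree, and $X_n$ has good reduction at $17$ and $23$. Theorem~\ref{thm:T} gives $[5,5]\subseteq J_n(\Q)$.

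Reduction at an odd prime of good reduction is injective on rational torsion \cite[Appendix]{Katz}. Hence $25$ divides $\#J_n(\F_p)$. By Weil's theorem,
\[
\#J_n(\F_p)=(p+1-\theta)(p+1-\theta'),
\]
where $\theta,\theta'\in[-2\sqrt p,2\sqrt p]$ and $\theta+\theta'=p+1-\#X_n(\F_p)$.

For $p=17$ we have $\theta+\theta'=1$, so $-60<\theta\theta'\leq\frac14$ and
\[\#J_n(\F_{17})=306+\theta\theta'\in\{250,275,300\}.\]
For $p=23$ we have $\theta+\theta'=3$, so $-64<\theta\theta'\leq\frac94$ and
\[\#J_n(\F_{23})=504+\theta\theta'\in\{450,475,500\}.\]
Rational points of order $2$ correspond to Galois-stable pairs of roots of the sextic, and there is no such pair modulo $23$. Thus $\#J_n(\F_{23})=475$. The greatest common divisor of the two orders is $25$, and $J_n(\Q)_{\tors}\simeq[5,5]$.

Let $G$ be the Galois group of $f_n$, acting on its six roots. The factorization modulo $23$ shows that $G$ contains a $5$-cycle; call its fixed root $r$. The square of a Frobenius element at $17$ is a $3$-cycle. Recall that a primitive permutation group containing a $3$-cycle contains the alternating group. If $G$ fixes $r$, then $G$ is primitive on the other five roots. If not, then $G$ is $2$-transitive on all six. In either case the stabilizer of $r$ contains the alternating group on the other five roots. Over $L=\Q(r)$ we may move $r$ to infinity, and Theorem~\ref{thm:zarhin} applies to the resulting quintic model.
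\end{proof}

\subsection{Infinitude of the isomorphism classes}

\begin{proposition}\label{prop:infinite}
Each $\Qbar$-isomorphism class of curves contains $X_n$ for only finitely many integers $n\equiv6\pmod{391}$.
\end{proposition}

\begin{proof}
Let $P_1,P_2\in X_n(\Q)$ be the points in \eqref{eq:divisor}. We claim that the isomorphism class of $(X_n,P_1,P_2)$ over $\Qbar$ determines $u_3(n)^2$.

The points determine $\ell_1,\ell_2\in H^0(K)$ up to scalars. By \eqref{eq:divisor}, they also determine $B_3\pm Q_3y\in H^0(5K)$ up to a scalar. The two summands lie in different eigenspaces of $\iota$, and the divisor of $y$ is the sum of the Weierstrass points. So $Q_3$ is determined up to a scalar. If we write $Q_3=m_0\ell_1^2+m_1\ell_1\ell_2+m_2\ell_2^2$, then $m_1^2/(m_0m_2)$ does not depend on any of the scalars, and it equals $u_3(n)^2$. This proves the claim.

A fixed genus-two curve has only finitely many pairs $(P_1,P_2)$ with $[P_1-P_2]$ of order $5$. Indeed, there are finitely many such classes, and each determines the non-canonical divisor $P_1+\iota(P_2)$. Since $u_3(t)^2$ is a nonconstant rational function, the proposition follows.
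\end{proof}

\begin{proof}[Proof of the Main Theorem]
The torsion subgroups and endomorphism rings of the fibers are given by Theorem~\ref{thm:fibers}. An abelian variety with endomorphism ring $\Z$ has at most one principal polarization. So by Torelli's theorem and Proposition~\ref{prop:infinite}, the $J_n$ fall into infinitely many $\Qbar$-isomorphism classes.

The $c_i$ and the discriminant of $f_t$ are nonzero at $t=6$. Hence Theorem~\ref{thm:T} applies over $F=\Q(t)$ and gives $[5,5]\subseteq J_t(\Q(t))$. Specialization to the smooth fiber at $t=6$ is injective on torsion points and on geometric endomorphisms. So $J_t(\Q(t))_{\tors}\simeq[5,5]$, and $J_t$ has geometric endomorphism ring $\Z$.
\end{proof}

\section{Realized torsion groups}\label{sec:census}

The Main Theorem adds a $74$th entry to \cite[Table 1]{BNSS}, and it fills the only gap in that table below order $35$.

\begin{corollary}
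Let $G$ be an abelian group of order at most $34$. There is a geometrically simple genus-two Jacobian $J/\Q$ with $J(\Q)_{\tors}\simeq G$ if and only if $G$ is neither $[3,3,3]$ nor $[2,2,2,2,2]$.
\end{corollary}

\begin{proof}
We have $J(\R)\simeq(\R/\Z)^2\times(\Z/2\Z)^m$ with $m\leq2$, which excludes the two named groups. The remaining groups of order at most $34$ are the cyclic groups, the group $[5,5]$, and
\begin{gather*}
[2,2m]\ \ (m\leq8),\qquad[3,3m]\ \ (m\leq3),\qquad[4,4],\qquad[4,8],\\
[2,2,2m]\ \ (m\leq4),\qquad[2,4,4],\qquad[2,2,2,2],\qquad[2,2,2,4].
\end{gather*}
The Main Theorem realizes $[5,5]$. Each of the others is realized by a curve in \cite[Table 1]{BNSS}, where the original sources are listed.
\end{proof}

\section{Open questions}\label{sec:questions}

\begin{enumerate}
\item Does $[35]$ occur for a geometrically simple genus-two Jacobian over $\Q$? It is now the smallest undecided group.
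\item Does the sextic \eqref{eq:f} have a quadratic factor at some point of $\T(\Q)$ that gives a geometrically simple Jacobian? That Jacobian would contain $[5,10]$.
\item Which curves of genus $0$ or $1$ lie on the surface \eqref{eq:surface}?
\item The proof of Proposition~\ref{prop:criterion} suggests an analogue with seventh powers and quartic forms $Q_i$. Does it have a rational solution that gives a geometrically simple Jacobian with $[7,7]$-torsion?
\end{enumerate}

\section{Reproducibility}

No computer algebra was used. The calculations needed for the Main Theorem are the polynomial identities in Theorem~\ref{thm:curve} and Section~\ref{subsec:six}, and the arithmetic modulo $17$ and $23$ in Lemma~\ref{lem:reduction}. The single curve $X_6$ can be checked without Section~\ref{sec:family}: use \eqref{eq:cert1} and \eqref{eq:cert2} in place of \eqref{eq:norm} in the proof of Proposition~\ref{prop:criterion}, and then argue as in Theorem~\ref{thm:fibers}.

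\begin{thebibliography}{99}

\bibitem{BNSS}
J. S. Balakrishnan, F. Najman, A. Shnidman, and A. V. Sutherland,
Rational torsion on simple genus two Jacobians,
arXiv:2608.28543 (2026).

\bibitem{BGL}
J. Boxall, D. Grant, and F. Lepr\'evost,
5-torsion points on curves of genus 2,
\emph{J. London Math. Soc. (2)} \textbf{64} (2001), 29--43.

\bibitem{BFT}
N. Bruin, E. V. Flynn, and D. Testa,
Descent via (3,3)-isogeny on Jacobians of genus 2 curves,
\emph{Acta Arith.} \textbf{165} (2014), 201--223.

\bibitem{Elkies}
N. D. Elkies,
Families of genus-2 curves with 5-torsion,
in \emph{LuCaNT: LMFDB, Computation, and Number Theory},
Contemp. Math. \textbf{796}, American Mathematical Society, 2024, 165--185.

\bibitem{Flynn}
E. V. Flynn,
Descent via (5,5)-isogeny on Jacobians of genus 2 curves,
\emph{J. Number Theory} \textbf{153} (2015), 270--282.

\bibitem{HLP}
E. W. Howe, F. Lepr\'evost, and B. Poonen,
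Large torsion subgroups of split Jacobians of curves of genus two or three,
\emph{Forum Math.} \textbf{12} (2000), 315--364.

\bibitem{Katz}
N. M. Katz,
Galois properties of torsion points on abelian varieties,
\emph{Invent. Math.} \textbf{62} (1981), 481--502.

\bibitem{Levin}
A. Levin,
Ideal class groups and torsion in Picard groups of varieties,
arXiv:0805.1361 (2008).

\bibitem{Mazur}
B. Mazur,
Modular curves and the Eisenstein ideal,
\emph{Publ. Math. IH\'ES} \textbf{47} (1977), 33--186.

\bibitem{Yamamoto}
Y. Yamamoto,
On unramified Galois extensions of quadratic number fields,
\emph{Osaka J. Math.} \textbf{7} (1970), 57--76.

\bibitem{Zarhin}
Yu. G. Zarhin,
Hyperelliptic Jacobians without complex multiplication,
\emph{Math. Res. Lett.} \textbf{7} (2000), 123--132.

\end{thebibliography}
\end{document}
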